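\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lab}{lab}

\begin{document}

\title[The energy graph of the cubic NLS]{The energy graph of the cubic
Schr\"odinger equation: a short proof of separation and irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Procesi, C.~Procesi and Nguyen
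Bich Van that the blocks of the normal form of the cubic NLS on a torus
have irreducible and pairwise distinct characteristic polynomials. It rests
on a parity argument on a tree and on one formula for the eigenvalues
modulo~$16$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the cubic non linear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\ii u_t-\Delta u=|u|^2u
\end{equation}
on the torus $\T^n$, and the quadratic normal form constructed for it by
M.~Procesi and C.~Procesi in \cite{PP}. Our aim is a new proof of the main
theorem of \cite{PPN}, stated below as Theorem~\ref{main}. We take from
those papers only the matrix of the normal form, which is written out in
\S\ref{prel}. Every property of this matrix that we use is proved here.

\subsection{Structural stability}
Choose a set $S=\{v_1,\dots,v_m\}\subset\Z^n$ of \emph{tangential sites}.
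For generic $S$, the resonant part of \eqref{nls} has a family of invariant
tori supported on $S$ and parametrized by the actions
$\xi=(\xi_1,\dots,\xi_m)$. The linearized motion normal to these tori is
governed by an infinite matrix $Q=Q(\xi)$. The stability property in
question is that the eigenvalues of $Q$ are distinct for most $\xi$.

\subsubsection{Stability for the NLS}
The matrix $Q$ is a direct sum of blocks $Q_A$, one for each connected
component $A$ of a graph $\Lambda_S$, the energy graph. Each block is the
sum of an integer scalar and a matrix $C_A$ which is homogeneous of degree
one in $\xi$. The word \emph{generic} will mean that $S$ satisfies a finite
list of non trivial polynomial inequalities (Definition~\ref{generic}).

\begin{theorem}[Separation and Irreducibility Theorem, \cite{PPN}]\label{main}
For all $n,m$ and generic $S$, the components $A$ of $\Lambda_S$ are finite.
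The polynomials $\det(t-Q_A)$ belong to $\Z[\xi_1,\dots,\xi_m,t]$, are
irreducible in this ring and in $\Q(\xi_1,\dots,\xi_m)[t]$, and are pairwise
distinct. The same holds for the polynomials $\det(t-C_A)$.
\end{theorem}

The proof in \cite{PPN} has two halves. The first shows that the vertices of
a component are affinely independent. It classifies the minimal linear
relations among edges, computes the contribution of an index in eighteen
cases, and then examines the possible shapes of a tree. C.~Procesi gave a
revised account of this half in \cite{P}, again through a long combinatorial
analysis. The second half proves separation and irreducibility by a joint
induction, setting variables $\xi_i$ equal to zero and comparing the
factorizations which result. This needs a second case analysis, whose initial
cases are checked by computer. We know of no other proof for all $n$.

We keep the division into two halves and replace both arguments.

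In Part 1 we regard a linear relation among the vertices as a quadratic form.
If the relation cannot be avoided by a generic choice of $S$, the coordinate
functions are orthogonal for this form. It follows that two edges of a certain
tree meet exactly when they share a single index, and a count modulo $2$
shows that no such tree exists.

In Part 2 we use the fact that the off diagonal entries of $C_A$ are divisible
by $2$. For the $2$--adic valuation $C_A$ is therefore a small perturbation of
its diagonal, and each vertex $w$ gives an eigenvalue
\[
\lambda_w\equiv w(\xi)+4\sum_{u\sim w}\frac{\pm\,\xi_i\xi_j}{w(\xi)-u(\xi)}
\pmod{16},
\]
where $i,j$ are the two indices of the edge from $w$ to $u$. The fractions
record the edges at $w$, which gives separation. The sum of the roots of a
factor of the characteristic polynomial is a linear form, so its fractions
must cancel. This forces the factor to involve all the vertices, which gives
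irreducibility. Neither an induction on the graph nor a computer is needed.

\subsubsection{Dynamical consequences}
Distinct monic irreducible polynomials over $\Q(\xi)$ have non--zero
discriminants and resultants. Thus Theorem~\ref{main} gives, as in \cite{PPN}:

\begin{corollary}
For generic $S$, and for $\xi$ outside a countable union of algebraic
hypersurfaces, the eigenvalues of $Q$ are all distinct.
\end{corollary}

This is used in the KAM algorithm of \cite{PP2}.

\begin{remark}
Several ingredients are borrowed. The notions of resonant and allowable
graph, the passage to a minimal degenerate graph, Lemma~\ref{allow}, and the
device of counting how often an index occurs along a tree come from
\cite{PP,PPN}. Reduction modulo $2$ appears in the parity test of \cite{PPN},
and divisibility by primes is used in \cite{N} for graphs with one edge.
Formula \eqref{ortho} is a version, for an indefinite form, of the classical
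orthogonality of disjoint edges in an orthocentric system, see \cite{EHM}.
Proposition~\ref{eigen} is the second order Rayleigh--Schr\"odinger formula
\cite{K}, proved $2$--adically by Gershgorin's method of the largest
coordinate \cite[\S6.1]{HJ}. Detecting a factor by the sum of its roots is
the trace test, see \cite{SVW}.
\end{remark}

\begin{remark}
In \cite{PPN} affine independence in $\Z^m$ is also combined with a rank bound
from \cite{PP}, to show that a component has at most $n+1$ vertices.
Theorem~\ref{main} does not require that bound, and we neither use nor
reprove it.
\end{remark}

\section{Preliminaries}\label{prel}

\subsection{Graphs in the lattice}
Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$. For $w=\sum_iw_ie_i$ put
\[
\eta(w):=\sum_iw_i,\qquad \pi(w):=\sum_iw_iv_i,\qquad w(\xi):=\sum_iw_i\xi_i .
\]
The first two are the \emph{mass} and the \emph{momentum} of $w$.

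A \emph{step} is a vector $\ell=\pm e_i\pm e_j$ with $i\ne j$, and its
\emph{label} is the set of indices $\{i,j\}$. It is \emph{black} if
$\eta(\ell)=0$ and \emph{red} otherwise. We regard every subset of $\Z^m$ as a
graph, joining $u$ and $w$ when $w-u$ is a step. We then write $u\sim w$, and
give the edge the label of this step. Note that
\begin{equation}\label{same}
\text{if $\ell\ne\ell'$ have the same label, then $\ell'=-\ell$ or
$\ell-\ell'=\pm2e_i$ for some $i$.}
\end{equation}

\begin{definition}\label{defs}
Let $A\subset\Z^m$.
\begin{enumerate}[\rm i)]
\item A \emph{relation} on $A$ is a non--zero function $\nu:A\to\Q$ of finite
support with $\sum_w\nu_w=0$ and $\sum_w\nu_ww=0$.
\item $A$ is \emph{degenerate} if it has a relation. So non--degenerate means
affinely independent.
\item $A$ is \emph{allowable} if no two of its points differ by a vector $2e_i$.
\end{enumerate}
\end{definition}

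In \cite{PPN} an allowable graph must also avoid the differences $3e_i-e_j$.
We shall not need this, so Theorems~\ref{resonant} and \ref{irr} and
Lemma~\ref{sep} are slightly stronger than their counterparts there.

\subsection{The matrix of the normal form}\label{matrix}
In \cite[\S2]{PPN} the matrix $Q$ is indexed by the pairs
$(a,\sigma)\in\Z^m\times\{\pm1\}$ with $\eta(a)=-1$ and $-\pi(a)\notin S$. We
replace such a pair by the single vector $w=-\sigma a$, from which it is
recovered since $\sigma=\eta(w)$. The black edges $a-b=e_i-e_j$ and the red
edges $a+b=-e_i-e_j$ of \cite{PPN} become our black and red steps, and the
definitions read as follows.

The vertices of $\Lambda_S$ are the vectors $w\in\Z^m$ such that
\[
\sigma_w:=\eta(w)\in\{1,-1\},\qquad \sigma_w\pi(w)\notin S .
\]
The \emph{energy} of a vertex is
\begin{equation}\label{energy}
K(w):=\frac12\Big(\sigma_w|\pi(w)|^2-\sum_iw_i|v_i|^2\Big).
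\end{equation}
It is an integer, because $w_i^2\equiv w_i$ modulo $2$. Two vertices $u,w$ are
joined in $\Lambda_S$ when $u\sim w$ and $K(u)=K(w)$. If the label is $\{i,j\}$,
this says that $\sigma_u\pi(u)$, $\sigma_w\pi(w)$, $v_i$, $v_j$ are the corners
of a rectangle. The entries of $Q$ are
\begin{equation}\label{entries}
Q_{w,w}=K(w)+w(\xi),\qquad Q_{u,w}=2\sigma_w\sqrt{\xi_i}\sqrt{\xi_j}
\end{equation}
when $u,w$ are joined in $\Lambda_S$ with label $\{i,j\}$, and all the other
entries are zero.

On a component $A$ of $\Lambda_S$ the energy has a constant value $K_A$. Hence
any two vertices of $A$ which differ by a step are joined, so $A$ carries the
graph structure that it has as a subset of $\Z^m$. We write $Q_A=K_A+C_A$ for
the corresponding block.

\part{The components of the energy graph}

\section{The geometric problem}

\subsection{Relations}
Call a graph \emph{minimal degenerate} if it is connected and degenerate, and no
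proper subset has both properties. Every connected degenerate graph contains a
finite one, obtained by joining the support of a relation by paths, and hence
contains a minimal one.

\begin{lemma}\label{minimal}
A minimal degenerate graph has at most $m+2$ vertices, and its relation is
unique up to a scalar.
\end{lemma}

\begin{proof}
Remove a leaf $w$ of a spanning tree. What remains is connected, hence affinely
independent. So it has at most $m+1$ points, and no relation vanishes at $w$.
\end{proof}

For a relation $\nu$ put
\[
N_{ij}(\nu):=\sum_w\nu_ww_iw_j,\qquad
R_\nu(S):=\sum_{i<j}N_{ij}(\nu)\,|v_i-v_j|^2 .
\]
These do not change when the graph is translated. We call $\nu$ \emph{resonant}
if $N_{ij}(\nu)=0$ for all $i\ne j$. Otherwise $R_\nu$ is a non--zero polynomial
in the coordinates of $S$, since the product of the first coordinates of $v_i$
and $v_j$ has coefficient $-2N_{ij}(\nu)$.

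\begin{definition}\label{generic}
The set $S$ is \emph{generic} if $R_\nu(S)\ne0$ whenever $\nu$ is a
non--resonant relation of a minimal degenerate graph.
\end{definition}

By Lemma~\ref{minimal} there are finitely many minimal degenerate graphs up to
translation, so this is a finite list of inequalities.

\begin{remark}
Up to a constant factor, the $R_\nu$ are the avoidable resonances of
\cite[\S3]{PPN}. We shall use the inequality $R_\nu(S)\neq0$ only for graphs
which lie in a component of $\Lambda_S$. So the proof applies to every $S$ whose
components carry no avoidable resonance, and in particular to every $S$ which is
generic in the sense of \cite{PPN}.
\end{remark}

\subsection{Degenerate resonant graphs}

\begin{lemma}\label{allow}
Every component of $\Lambda_S$ is allowable.
\end{lemma}

\begin{proof}
If $w$ and $w-2e_i$ are both vertices, their masses are $1$ and $-1$. With
$k=\pi(w)$, Formula \eqref{energy} gives
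\[
K(w)-K(w-2e_i)=\tfrac12\big(|k|^2+|k-2v_i|^2-2|v_i|^2\big)=|k-v_i|^2 .
\]
This is not zero, because $k\notin S$.
\end{proof}

The following theorem is proved in \S\ref{res}.

\begin{theorem}\label{resonant}
A connected degenerate graph all of whose relations are resonant is not
allowable.
\end{theorem}

\begin{proposition}\label{indep}
For generic $S$ every component of $\Lambda_S$ is allowable and non--degenerate.
In particular it has at most $m+1$ vertices.
\end{proposition}

\begin{proof}
Expanding the squares and using $\eta(w)=\sigma_w=\pm1$, we get for each vertex
\[
\sum_{i<j}w_iw_j|v_i-v_j|^2=\eta(w)\sum_iw_i|v_i|^2-|\pi(w)|^2=-2K(w)\eta(w).
\]
Suppose that a component $A$ is degenerate. Let $A_0\subset A$ be minimal
degenerate, with relation $\nu$. Multiplying by $\nu_w$ and summing, we obtain
\[
R_\nu(S)=-2K_A\,\eta\Big(\sum_w\nu_ww\Big)=0 .
\]
Since $S$ is generic, $\nu$ is resonant. By Theorem~\ref{resonant} the graph
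$A_0$ is not allowable, which contradicts Lemma~\ref{allow}.
\end{proof}

\section{Resonant graphs}\label{res}

We prove Theorem~\ref{resonant} by contradiction. Passing to a subset, we may
assume that $A$ is minimal degenerate and allowable, and that its relation $\nu$
is resonant. Let $Z\subset A$ be the support of $\nu$, so that $|Z|\ge3$. Put
\[
q_i:=\sum_{w\in Z}\nu_ww_i^2,\qquad I:=\{i\mid q_i\ne0\},
\]
and let $\Q^I$ be the span of the $e_i$ with $i\in I$.

\subsection{The quadratic form of the relation}

\begin{lemma}\label{form}
We have $|Z|=|I|+2$, and the affine span of $Z$ is a translate of $\Q^I$. If
$\{u,w\}$ and $\{u',w'\}$ are distinct two--element subsets of $Z$, then
\begin{equation}\label{ortho}
\sum_{i\in I}\frac{(u_i-w_i)(u'_i-w'_i)}{q_i}=0
\quad\Longleftrightarrow\quad\{u,w\}\cap\{u',w'\}=\emptyset .
\end{equation}
\end{lemma}

\begin{proof}
On the functions $Z\to\Q$ consider the non--degenerate bilinear form
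\[
\langle f,g\rangle:=\sum_{w\in Z}\nu_wf(w)g(w).
\]
Let $V$ be the span of the constant $1$ and the coordinate functions
$x_i(w)=w_i$. A function $f$ is orthogonal to $V$ exactly when $\nu f$ is zero or
a relation. By the uniqueness of $\nu$, this means that $f$ is constant. Hence
$V^\perp=\Q\,1$ and $V=1^\perp$, a space of dimension $|Z|-1$.

The $x_i$ are orthogonal to $1$, they are orthogonal to each other by resonance,
and $\langle x_i,x_i\rangle=q_i$. If $i\notin I$, then $x_i\in V^\perp$ is
constant on $Z$. So $1$ and the $x_i$ with $i\in I$ form a basis of $V$, and
$|I|=|Z|-2$. The affine span of $Z$ has dimension $\dim V-1=|I|$ and lies in a
translate of $\Q^I$, hence equals it.

Expanding in this basis, we have for $f,g\in V$
\[
\langle f,g\rangle=\sum_{i\in I}\frac{\langle f,x_i\rangle\langle g,x_i\rangle}{q_i}.
\]
Let $\delta_u$ be the indicator function of $u$, and take
$f=\delta_u/\nu_u-\delta_w/\nu_w$ and $g=\delta_{u'}/\nu_{u'}-\delta_{w'}/\nu_{w'}$.
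Both lie in $1^\perp=V$. The right hand side is then the sum in \eqref{ortho}.
The left hand side is $0$ if the two pairs are disjoint, and $\pm1/\nu_z$ if they
share the point $z$.
\end{proof}

\subsection{The support of the relation}

\begin{lemma}\label{conn}
The graph $Z$ is connected.
\end{lemma}

\begin{proof}
Since $A$ is connected, it is enough to prove that $p_0\sim p_r$ whenever
$p_0,p_1,\dots,p_r$ is a path of distinct vertices of $A$ which meets $Z$ exactly
in its two ends.

The vectors $p_k-p_0$, $1\le k\le r-1$, are linearly independent modulo $\Q^I$.
Indeed $\Q^I$ is spanned by differences of points of $Z$, so a dependence would
give a relation on $A$ not supported on $Z$. Hence at least $r-1$ indices outside
$I$ occur in the labels of the path. Each of them occurs at least twice, because
$p_r-p_0\in\Q^I$. The $r$ labels contain $2r$ occurrences of indices in all, so
at most two are occurrences of indices of $I$.

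Therefore the absolute values of the coordinates of $p_r-p_0$ add up to at most
$2$. This vector is non--zero and has even mass, so it is a step or $\pm2e_i$.
The second possibility is excluded since $A$ is allowable.
\end{proof}

\subsection{The parity argument}
Choose a spanning tree $T$ of $Z$. It has $|I|+1$ edges, and their labels are
contained in $I$. We regard an edge $e$ as the set of its two ends and write
$\lab e$ for its label.

\begin{lemma}\label{parity}
For any two edges $e,e'$ of $T$ we have
$|e\cap e'|\equiv|\lab e\cap\lab e'|$ modulo $2$.
\end{lemma}

\begin{proof}
We may assume that $e\ne e'$. If the labels are disjoint, the sum in
\eqref{ortho} is zero and the edges are disjoint. If the labels share exactly one
index $i$, the sum is $\pm1/q_i$ and the edges share one vertex.

If the labels are equal, we must show that the edges are disjoint. Otherwise they
are $\{z,z+\ell\}$ and $\{z,z+\ell'\}$, and $\ell'=-\ell$ by \eqref{same} and
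allowability. Then $(z+\ell)+(z-\ell)-2z=0$ is a relation with
$N_{ij}=2\ell_i\ell_j\ne0$, where $\{i,j\}$ is the common label. This contradicts
resonance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resonant}]
Let $z_0$ be a leaf of $T$. The labels of the $|I|$ edges not containing $z_0$
are the edges of a multigraph on the $|I|$ points of $I$, and such a multigraph
contains a cycle, possibly of length two. So there is a non empty set $E$ of
edges of $T$, none containing $z_0$, in whose labels each index occurs an even
number of times.

Let $d(w)$ be the number of edges of $E$ containing $w$. For every edge
$e=\{u,w\}$ of $T$, Lemma~\ref{parity} gives
\[
d(u)+d(w)=\sum_{e'\in E}|e\cap e'|\equiv\sum_{e'\in E}|\lab e\cap\lab e'|\equiv0
\pmod2 .
\]
Since $T$ is connected and $d(z_0)=0$, every $d(w)$ is even. But $E$ is a non
empty forest, so it has a vertex with $d(w)=1$. This is the desired contradiction.
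\end{proof}

\part{The irreducibility theorem}

\section{The matrices}

The set $S$ plays no further role. A \emph{colored graph} is a non empty, finite,
connected set $A\subset\Z^m$ with a function $\sigma:A\to\{\pm1\}$ such that
$\eta(w)-\sigma_w$ is constant on $A$. Thus $\sigma_u\sigma_w$ is $1$ on a black
edge and $-1$ on a red edge. Finite components of $\Lambda_S$ are colored graphs,
and so are their translates.

Put $c_{uw}:=2\sigma_w\sqrt{\xi_i}\sqrt{\xi_j}$ if $u\sim w$ with label $\{i,j\}$,
and $c_{uw}:=0$ otherwise. In agreement with \eqref{entries}, define
\[
C_A:=\operatorname{diag}\big(w(\xi)\big)_{w\in A}+(c_{uw})_{u,w\in A},\qquad
\chi_A(t):=\det(t-C_A).
\]
The steps of a closed path add up to zero, so each index occurs in its labels an
even number of times. Expanding the determinant by the cycles of permutations, we
see that $\chi_A\in\Z[\xi,t]$. It is monic in $t$ and homogeneous of degree $|A|$.

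\begin{theorem}[Irreducibility theorem]\label{irr}
If $A$ is a non--degenerate allowable colored graph, then $\chi_A$ is irreducible
in $\Z[\xi,t]$.
\end{theorem}

The hypotheses are used only through the next lemma.

\begin{lemma}\label{facts}
Let $A$ be a non--degenerate allowable colored graph.
\begin{enumerate}[\rm a)]
\item Distinct edges do not have equal or opposite steps. Hence each label is
carried by at most two edges.
\item Distinct edges with a common vertex have different labels. Hence two
vertices at distance one or two in the graph are not congruent modulo $2$.
\item Distinct vertices are not congruent modulo $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) An equality $w-u=w'-u'$ between two distinct oriented edges is a relation.

b) This follows from \eqref{same}, part a) and allowability.

c) Suppose that $u\equiv w$ modulo $4$, and join them by a path of distinct
vertices with $r$ edges. Its steps are linearly independent, so at least $r$
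indices occur in its labels. Each occurs an even number of times, and there are
$2r$ occurrences in all, so each occurs exactly twice. Hence $|u_i-w_i|\le2$ for
all $i$, and $u=w$.
\end{proof}

\section{The eigenvalues modulo 16}

\subsection{Preliminaries}
For a polynomial $P\in\Q[\xi]$ let $\ord P$ be the least $2$--adic order of its
coefficients. By Gauss's lemma this defines a valuation of $\Q(\xi)$. A valuation
of a field extends to every field containing it \cite[Ch.~XII, \S4]{L}. We fix an
extension of $\ord$ to an algebraic closure $\Omega$ of $\Q(\xi)$.

For $\alpha,\beta\in\Omega$ we write $\alpha\equiv\beta\pmod{2^k}$ when
$\ord(\alpha-\beta)\ge k$, and we call $\alpha$ a \emph{unit} when $\ord\alpha=0$.
An integer polynomial with an odd coefficient is a unit, and so is each
$\sqrt{\xi_i}$. In particular $c_{uw}\equiv0\pmod2$. From now on we identify a
vector $w\in\Z^m$ with the linear form $w(\xi)\in\Omega$. The two meanings of a
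congruence between vectors then agree.

For a step $\ell$ with label $\{i,j\}$ put
\[
\phi(\ell):=\frac{\xi_i\xi_j}{\ell(\xi)}\quad\text{if $\ell$ is black},\qquad
\phi(\ell):=-\frac{\xi_i\xi_j}{\ell(\xi)}\quad\text{if $\ell$ is red}.
\]
Then $\phi(-\ell)=-\phi(\ell)$, and $c_{wu}c_{uw}/(w-u)=4\phi(w-u)$ for $u\sim w$.

\subsection{The basic formula}

\begin{proposition}\label{eigen}
Let $A$ be a non--degenerate allowable colored graph. The roots of $\chi_A$ in
$\Omega$ are simple, and they can be indexed by the vertices $w\in A$ so that
\begin{equation}\label{basic}
\lambda_w\equiv w+4\sum_{u\sim w}\phi(w-u)\pmod{16}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\Omega^A$ be an eigenvector of $C_A$ with eigenvalue $\lambda$. Dividing
by a coordinate of least order, we normalize it so that $\ord f_u\ge0$ for all $u$
and $f_w=1$ for some vertex $w$. The eigenvalue equations are
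\begin{equation}\label{eq}
(\lambda-u)f_u=\sum_{y\sim u}c_{uy}f_y,\qquad u\in A .
\end{equation}

\emph{First approximation.} The right hand side of \eqref{eq} is always $0$ modulo
$2$. Taking $u=w$ gives $\lambda\equiv w\pmod2$. If $u\not\equiv w\pmod2$, then
$\lambda-u$ is a unit, and so $f_u\equiv0\pmod2$.

Now let $u\equiv w\pmod2$. No neighbor of $u$ is congruent to $w$ modulo $2$, so
the right hand side of \eqref{eq} is $0$ modulo $4$. For $u=w$ this gives
$\lambda\equiv w\pmod4$. For $u\ne w$ we then have $\ord(\lambda-u)=1$ by
Lemma~\ref{facts}\,c), and again $f_u\equiv0\pmod2$. Altogether
\begin{equation}\label{first}
\lambda\equiv w\pmod4,\qquad f_u\equiv0\pmod2\quad\text{for all }u\ne w .
\end{equation}

\emph{Second approximation.} Let $u$ be at distance one or two from $w$. By
Lemma~\ref{facts}\,b), $w-u$ is a unit, and by \eqref{first} we have
$(\lambda-w)f_u\equiv0\pmod8$. So \eqref{eq} gives
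\begin{equation}\label{second}
f_u\equiv\frac{1}{w-u}\Big(c_{uw}+\sum_{y\sim u,\ y\ne w}c_{uy}f_y\Big)\pmod8 .
\end{equation}
In particular $f_u\equiv c_{uw}/(w-u)\pmod4$ for all these $u$. When $u\sim w$,
every $y$ in \eqref{second} is itself at distance one or two from $w$, so we may
replace $f_y$ there by $c_{yw}/(w-y)$. Inserting the result in the equation
$\lambda-w=\sum_{u\sim w}c_{wu}f_u$, we find
\[
\lambda-w\equiv\sum_{u\sim w}\frac{c_{wu}c_{uw}}{w-u}
+\sum_{(u,y)}\frac{c_{wu}c_{uy}c_{yw}}{(w-u)(w-y)}\pmod{16},
\]
where $(u,y)$ runs over the ordered pairs which form a triangle with $w$. Each
term of the last sum is $0$ modulo $8$ and is unchanged when $u$ and $y$ are
exchanged. Hence this sum is $0$ modulo $16$, and $\lambda$ satisfies \eqref{basic}.

\emph{Each vertex occurs once.} Since $\sigma_uc_{uw}=\sigma_wc_{wu}$, the matrix
$C_A$ is self--adjoint for the bilinear form $[f,g]:=\sum_u\sigma_uf_ug_u$. If two
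eigenvectors $f,g$, possibly equal, are normalized at the same vertex, then
$[f,g]$ is a unit by \eqref{first}, and so it is not zero. Eigenvectors with
different eigenvalues are orthogonal, hence they are normalized at different
vertices. Moreover no eigenvector is isotropic.

It follows that every root is simple. Indeed an eigenspace of dimension at least
two over $\Omega$ would contain a non--zero isotropic vector, and a Jordan block
would give an eigenvector $f=(C_A-\lambda)g$, for which
$[f,f]=[g,(C_A-\lambda)f]=0$. So there are $|A|$ distinct roots, and they are
attached to distinct vertices.
\end{proof}

\subsection{Cancellation of the fractions}

\begin{lemma}\label{cancel}
Let $\ell_1,\dots,\ell_r$ be a list of steps in which each label occurs at most
twice. Suppose that
\begin{equation}\label{lin}
\phi(\ell_1)+\dots+\phi(\ell_r)\equiv L\pmod4
\end{equation}
for a linear form $L\in\Q[\xi]$. Then the list consists of pairs $\ell,-\ell$.
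\end{lemma}

\begin{proof}
Multiplied by the unit $\Delta=\prod_{i<j}(\xi_i^2-\xi_j^2)$, the hypothesis
becomes a coefficientwise congruence of polynomials, in which we may set one
variable $\xi_h$ equal to zero. After this $\Delta$ is still a unit. The terms
$\phi(\ell_k)$ whose label contains $h$ vanish, and the others are unchanged. So
\eqref{lin} passes to the steps which do not involve $h$, with one variable fewer.
Removing the variables one at a time, we may thus treat each label separately, and
assume that the only variables are $\xi_1,\xi_2$.

Let $a$ be the number of steps equal to $e_1-e_2$ minus the number equal to its
opposite, and define $b$ in the same way from $-e_1-e_2$. Then $|a|+|b|\le2$, and
the left hand side of \eqref{lin} is
$a\xi_1\xi_2/(\xi_1-\xi_2)+b\xi_1\xi_2/(\xi_1+\xi_2)$. Hence
\[
(a+b)\,\xi_1^2\xi_2+(a-b)\,\xi_1\xi_2^2\equiv(\xi_1^2-\xi_2^2)\,L\pmod4 .
\]
The coefficients of $\xi_1^3$ and $\xi_2^3$ show that $L\equiv0\pmod4$. So $4$
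divides $a+b$ and $a-b$, which forces $a=b=0$.
\end{proof}

\section{The separation lemma}

\begin{lemma}[Separation lemma]\label{sep}
If $A,A'$ are non--degenerate allowable colored graphs and $\chi_A=\chi_{A'}$, then
$A=A'$ as subsets of $\Z^m$.
\end{lemma}

\begin{proof}
Matching the roots gives a bijection $w\mapsto w'$ from $A$ to $A'$ with
$\lambda_w=\lambda_{w'}$. By \eqref{basic} we have $w\equiv w'\pmod4$, and
\[
\sum_{u\in A,\ u\sim w}\phi(w-u)+\sum_{y\in A',\ y\sim w'}\phi(y-w')
\equiv\frac{w'-w}{4}\pmod4 .
\]
By Lemma~\ref{facts}\,b) a label occurs at most once in each of the two sums. So
Lemma~\ref{cancel} shows that for each neighbor $u$ of $w$ there is a vertex
$y\in A'$ with $w'-y=w-u$. Then $y\equiv u\equiv u'\pmod4$, and $y=u'$ by
Lemma~\ref{facts}\,c). That is, $u'-u=w'-w$.

As $A$ is connected, $w'-w$ is the same vector for all $w$. This vector is zero,
because the traces $\sum_{w\in A}w$ and $\sum_{w\in A}w'$ of $C_A$ and $C_{A'}$ are
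equal.
\end{proof}

Two colorings of the same set differ by a constant, so they are either equal, or
constant and opposite. The second alternative is the case $G_1=\tau G_2$ of the
separation lemma in \cite{PPN}. It does not arise for components of $\Lambda_S$,
where $\sigma=\eta$.

\section{Irreducibility theorem}

\begin{proof}[Proof of Theorem~\ref{irr}]
Suppose that $\chi_A$ is reducible. Being monic in $t$ and homogeneous, it has a
factor $U\in\Z[\xi,t]$ which is monic in $t$ and homogeneous of some degree $d$,
with $0<d<|A|$. The roots of $U$ are the $\lambda_w$ for $w$ in a subset
$B\subset A$ with $d$ elements. Their sum is minus the coefficient of $t^{d-1}$ in
$U$, so it is a linear form in $\xi$.

Add the congruences \eqref{basic} for $w\in B$. An edge with both ends in $B$
contributes $\phi(\ell)+\phi(-\ell)=0$. We are left with
\[
\sum_{\substack{w\in B,\ u\in A\setminus B\\ u\sim w}}\phi(w-u)
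\equiv\frac14\sum_{w\in B}(\lambda_w-w)\pmod4 ,
\]
whose right hand side is a linear form. The list of steps on the left is not empty,
because $A$ is connected. By Lemma~\ref{facts}\,a) it contains each label at most
twice, and it contains no pair of opposite steps. This contradicts
Lemma~\ref{cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{indep} the components of $\Lambda_S$ are finite,
non--degenerate, allowable colored graphs. Their polynomials $\chi_A$ are irreducible
in $\Z[\xi,t]$ by Theorem~\ref{irr}, hence in $\Q(\xi)[t]$ by Gauss's lemma, and they
are pairwise distinct by Lemma~\ref{sep}.

Finally $\det(t-Q_A)=\chi_A(t-K_A)$ with $K_A\in\Z$, so this polynomial also has
integer coefficients and is irreducible. At $\xi=0$ it becomes $(t-K_A)^{|A|}$. It
therefore determines $K_A$, then $\chi_A$, and then $A$.
\end{proof}

\begin{thebibliography}{99}

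\bibitem{EHM} A.~L. Edmonds, M.~Hajja and H.~Martini, \emph{Orthocentric simplices
and their centers}, arXiv:math/0508080.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, Cambridge
University Press, 1985.

\bibitem{K} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{L} S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{N} Nguyen Bich Van, \emph{Characteristic polynomials, related to the normal
form of the non linear Schr\"odinger equation}, arXiv:1203.6015.

\bibitem{P} C.~Procesi, \emph{The rectangle graphs}, arXiv:2411.01334.

\bibitem{PP} M.~Procesi and C.~Procesi, \emph{A normal form for the Schr\"odinger
equation with analytic non--linearities}, Comm. Math. Phys. \textbf{312} (2012),
501--557; arXiv:1012.0446.

\bibitem{PP2} M.~Procesi and C.~Procesi, \emph{A KAM algorithm for the resonant
non--linear Schr\"odinger equation}, Adv. Math. \textbf{272} (2015), 399--470;
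arXiv:1211.4242.

\bibitem{PPN} M.~Procesi, C.~Procesi and Nguyen Bich Van, \emph{The energy graph of
the non--linear Schr\"odinger equation}, Rend. Lincei Mat. Appl. \textbf{24} (2013),
229--301; arXiv:1205.1751.

\bibitem{SVW} A.~J. Sommese, J.~Verschelde and C.~W. Wampler, \emph{Symmetric
functions applied to decomposing solution sets of polynomial systems}, SIAM J. Numer.
Anal. \textbf{40} (2002), 2026--2046.

\end{thebibliography}

\end{document}
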